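\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf A Short Proof of Supersaturation of Even Linear Cycles\\ in Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Yepremyan, extending a theorem of Simonovits on graphs, proved that an $n$-vertex linear $r$-uniform hypergraph $G$ with $\E(G)\geq Cn^{1+1/k}$ has at least $c(\E(G)/n)^{2k}$ linear cycles of length $2k$, where $C,c>0$ depend on $k$ and $r$.

We give a self-contained proof of about one page, which treats all $r\geq 2$ together. It counts weighted closed walks in the shadow of $G$ and needs no regularization. It shows that one may take $C=64k^3$ for every $r$, and it gives the asymptotically optimal value of $c$ as $C\to\infty$.
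\end{abstract}

\section{Introduction}

The Tur\'an problem for a graph $F$ asks how many edges force a copy of $F$ in an $n$-vertex graph. The \emph{supersaturation problem} asks how many copies are forced beyond that point. For bipartite $F$, the benchmark proposed by Erd\H{o}s and Simonovits \cite{ES} is the number of copies in a random graph of the same density. Even cycles are a basic case. By the theorem of Erd\H{o}s and of Bondy and Simonovits \cite{BS}, $Cn^{1+1/k}$ edges force a $C_{2k}$. Simonovits (see \cite{ES}) showed that they force as many copies as the random graph has, up to a constant factor. Morris and Saxton \cite{MS} later obtained a balanced version of this result.

This paper concerns the extension to $r$-uniform hypergraphs, or \emph{$r$-graphs}. An $r$-graph is \emph{linear} if no pair of vertices lies in two edges. The \emph{linear cycle} $C^{(r)}_{m}$ has edges $\{v_i,v_{i+1}\}\cup I_i$ for $i\in\mathbb Z_m$, where the vertices $v_i$ are distinct and the $I_i$ are pairwise disjoint $(r-2)$-sets containing no $v_j$. Collier-Cartaino, Graber and Jiang \cite{CGJ} proved that a linear $r$-graph on $n$ vertices with no $C^{(r)}_{2k}$ has $O(n^{1+1/k})$ edges. Jiang and Yepremyan established the counting version.

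\begin{theorem}[\cite{JY}]\label{thm:JY}
For all integers $k,r\geq 2$ there are $C,c>0$ such that every linear $r$-graph $G$ with $n$ vertices and $\E(G)\geq Cn^{1+1/k}$ edges has at least $c(\E(G)/n)^{2k}$ copies of $C^{(r)}_{2k}$.
\end{theorem}

We give a short proof of Theorem~\ref{thm:JY} in the following more precise form.

\begin{theorem}\label{thm:main}
Let $k,r\geq 2$ be integers and let $0<\e\leq 1$. If $G$ is a linear $r$-graph with $n$ vertices and $\E(G)\geq 64k^3\e^{-3}n^{1+1/k}$, then the number of copies of $C^{(r)}_{2k}$ in $G$ is at least
\[
\frac{1-\e/2}{4k}\left(\frac{r(r-1)}{1+\e}\cdot\frac{\E(G)}{n}\right)^{2k}.
\]
\end{theorem}

Taking $\e=1$ gives Theorem~\ref{thm:JY} with $C=64k^3$ and $c=\frac1{8k}\binom r2^{2k}$. As $\e\to0$, the constant $c$ tends to $(r(r-1))^{2k}/(4k)$, which is best possible. Indeed, by R\"odl's theorem \cite{Rodl} there is a linear $r$-graph on $n$ vertices with $N=(1-o(1))\frac{n^2}{r(r-1)}$ edges. By linearity it has at most $n^{2k}/(4k)$ copies of $C^{(r)}_{2k}$. If we keep $m\leq N$ of its edges uniformly at random, each copy survives with probability at most $(m/N)^{2k}$. So some choice leaves at most $\frac{1+o(1)}{4k}(r(r-1)m/n)^{2k}$ copies.

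The proof in \cite{JY} reduces to $r$-partite host graphs with an almost-regular projection, using an inductive decomposition and random sampling, and then counts cycles with rainbow search trees. Janzer \cite{Janzer} later introduced a different method, in which one counts closed walks and shows that few are degenerate. His estimate involves the maximum degree, so it too requires regularization. The shortest route to Theorem~\ref{thm:JY} that we know from the literature combines his estimate with the reduction of \cite{JY}; this combination is carried out for induced cycles in graphs in \cite{DGMPS}. For $r=2$, Kim, Lee, Liu and Tran \cite{KLLT} gave a simple proof based on iterated Cauchy--Schwarz inequalities, a lopsided regularization lemma and an inequality of Hoory. Frederickson and Yepremyan \cite{FY} recently gave another proof for $r=2$.

Our proof follows Janzer's plan, with two simplifications. First, the whole reduction is replaced by one explicit weighting of the edges (Lemma~\ref{lem:weight}), so we never pass to a subgraph. Second, all kinds of degeneracy are handled at once by two applications of the Cauchy--Schwarz inequality (Lemma~\ref{lem:bad}). There is no induction, dyadic decomposition or case analysis. The only other tools are H\"older's inequality and the spectral theorem for symmetric matrices.

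The ingredients have the following sources. Lemma~\ref{lem:bad} is a weighted form of the key lemma of \cite{Janzer}, and the comparison of closed walks of lengths $2k-2$ and $2k$ through eigenvalues is also from there. Related Cauchy--Schwarz estimates appear in \cite{DGMPS,JS,KLLT}. The idea of using degree weights in place of regularization is due to Janzer and Sudakov \cite{JS}, who used random walk weights to find a rainbow cycle of unspecified length. Our weights are, up to scaling, the entries of the regularized normalized adjacency matrix used in spectral clustering \cite{CCT,QR}. The point here is that these weights cap the effective degree while losing only a factor $1+\e$ on the average degree.

Section~\ref{sec:notation} fixes notation, Section~\ref{sec:weight} constructs the weighting, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains some final remarks.

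\section{Notation and Definitions}\label{sec:notation}

The \emph{shadow} of a linear $r$-graph $G$ is the graph $H$ on $V(G)$ in which two vertices are adjacent if some edge of $G$ contains both. That edge is unique, and for $uv\in E(H)$ we denote it by $[uv]$. In particular, $\E(H)=\binom r2\E(G)$. We write $d_H(v)$ for the degree of $v$ in $H$.

A \emph{closed $2k$-walk} in $H$ is a sequence $(v_i)_{i\in\mathbb Z_{2k}}$ with $v_iv_{i+1}\in E(H)$ for all $i$.

\begin{definition}
A closed $2k$-walk in $H$ is \emph{good} if the $2k$ sets $f_i=[v_iv_{i+1}]\setminus\{v_i\}$ are pairwise disjoint, and \emph{bad} otherwise.
\end{definition}

Writing $f_i=\{v_{i+1}\}\cup I_i$, we see that the edges $[v_iv_{i+1}]$ of a good walk form a copy of $C^{(r)}_{2k}$. Each copy comes from exactly $4k$ good walks, one for each starting point and direction.

A \emph{weighting} of an $n$-vertex graph $H$ is a symmetric matrix $M$ indexed by $V(H)$, with entries in $[0,1]$, such that $M_{uv}=0$ unless $uv\in E(H)$. The \emph{weight} $w(W)$ of a walk $W$ is the product of the entries $M_{uv}$ over its steps $uv$. Thus $w(W)\leq1$, and $(M^j)_{uv}$ is the total weight of the walks of length $j$ from $u$ to $v$. If $\lambda_1\geq\dots\geq\lambda_n$ are the eigenvalues of $M$, then the total weight of the closed $2j$-walks is
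\begin{equation}\label{eq:h}
h_j:=\tr M^{2j}=\sum_{u,v}(M^j)_{uv}^2=\sum_{i=1}^n\lambda_i^{2j}.
\end{equation}

\section{A weighting lemma}\label{sec:weight}

A single vertex of large degree can make almost all closed walks bad. The next lemma damps such vertices. For the adjacency matrix of $H$, the sum in the lemma would be $d_H(v)$, so the first condition plays the role of a maximum degree bound.

\begin{lemma}\label{lem:weight}
Let $H$ be an $n$-vertex graph with average degree $d>0$, and let $\e>0$. Then $H$ has a weighting $M$ such that
\[
\sum_u M_{uv}^2\leq \frac d\e\quad\text{for every vertex }v,\qquad\text{and}\qquad \lambda_1\geq\frac{d}{1+\e}.
\]
\end{lemma}

\begin{proof}
Let $x_v=\sqrt{1+\e d_H(v)/d}$. Put $M_{uv}=1/(x_ux_v)$ if $uv\in E(H)$, and $M_{uv}=0$ otherwise. Since every $x_u\geq1$, this is a weighting, and $\sum_uM_{uv}^2\leq d_H(v)/x_v^2\leq d/\e$. Moreover,
\[
\lambda_1\geq\frac{x^{\mathsf T}Mx}{x^{\mathsf T}x}=\frac{2\E(H)}{n+\e n}=\frac d{1+\e}.\qedhere
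\]
\end{proof}

\section{Supersaturation of even linear cycles}\label{sec:proof}

\subsection{The weight of the bad walks}

\begin{lemma}\label{lem:bad}
Let $k,r\geq2$, let $H$ be the shadow of a linear $r$-graph $G$, and let $M$ be a weighting of $H$ with $\sum_uM_{uv}^2\leq D$ for every vertex $v$. Then the bad closed $2k$-walks have total weight at most $2k\sqrt{sDh_{k-1}h_k}$, where $s=k(r-1)^2$.
\end{lemma}

\begin{proof}
Let $\beta$ be the total weight of the closed $2k$-walks in which $f_k$ meets $f_0\cup\dots\cup f_{k-1}$. In a bad walk, two sets $f_i$ and $f_j$ intersect, and we may name them so that $i-j\in\{1,\dots,k\}$ modulo $2k$. Hence one of the $2k$ cyclic shifts of the walk is counted in $\beta$. Shifts preserve weight, so it suffices to prove that $\beta\leq\sqrt{sDh_{k-1}h_k}$.

Fix the first half $W=v_0v_1\dots v_k$ of the walk, and write $u=v_0$ and $v=v_k$. This determines the set $U=f_0\cup\dots\cup f_{k-1}$, which has at most $k(r-1)$ vertices. By linearity, the $(r-1)$-sets $e\setminus\{v\}$ with $v\in e\in E(G)$ are pairwise disjoint, so at most $k(r-1)$ of them meet $U$. Let $Z(W)$ be the union of those that do. Then $|Z(W)|\leq s$, and $f_k$ meets $U$ exactly when $v_{k+1}\in Z(W)$. By the Cauchy--Schwarz inequality, the extensions of $W$ contribute to $\beta$ a total of
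\[
w(W)\sum_{z\in Z(W)}M_{vz}(M^{k-1})_{zu}\leq w(W)\sqrt s\,R_{uv},
\qquad\text{where}\quad R_{uv}^2=\sum_{z\in V(H)}M_{vz}^2(M^{k-1})_{zu}^2 .
\]
The number $R_{uv}\geq0$ depends only on the ends of $W$, and by \eqref{eq:h},
\[
\sum_{u,v}R_{uv}^2=\sum_{z,u}(M^{k-1})_{zu}^2\sum_vM_{vz}^2\leq Dh_{k-1}.
\]
Summing over $W$ and applying the Cauchy--Schwarz inequality again, we get
\[
\beta\leq\sqrt s\sum_{u,v}(M^k)_{uv}R_{uv}\leq\sqrt s\,\sqrt{h_k}\,\sqrt{Dh_{k-1}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $H$ be the shadow of $G$. Its average degree is
\begin{equation}\label{eq:d}
d=\frac{r(r-1)\E(G)}{n}\geq 64k^3(r-1)^2\e^{-3}n^{1/k}.
\end{equation}
Let $M$ be the weighting given by Lemma~\ref{lem:weight}. By \eqref{eq:h},
\begin{equation}\label{eq:lower}
h_k\geq\lambda_1^{2k}\geq\left(\frac d{1+\e}\right)^{2k}\geq\left(\frac d2\right)^{2k}.
\end{equation}
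By H\"older's inequality and \eqref{eq:lower},
\[
h_{k-1}=\sum_{i=1}^n\lambda_i^{2k-2}\leq n^{1/k}h_k^{1-1/k}\leq\frac{4n^{1/k}}{d^2}\,h_k .
\]
Now Lemma~\ref{lem:bad} with $D=d/\e$, followed by \eqref{eq:d}, shows that the bad walks have total weight at most
\[
2k\sqrt{k(r-1)^2\cdot\frac d\e\cdot\frac{4n^{1/k}}{d^2}}\;h_k=\sqrt{\frac{16k^3(r-1)^2n^{1/k}}{\e d}}\;h_k\leq\frac\e2\,h_k .
\]
So the good walks have total weight at least $(1-\e/2)h_k$. Each has weight at most $1$, so by \eqref{eq:lower} there are at least $(1-\e/2)\big(d/(1+\e)\big)^{2k}$ of them. Dividing by $4k$ completes the proof. \qed

\section{Concluding remarks}\label{sec:remarks}

In Lemma~\ref{lem:bad}, linearity serves only to bound $|Z(W)|$, so the proof also counts rainbow cycles. Given a graph with a proper edge-colouring $\varphi$, take $f_i=\{v_{i+1},\varphi(v_iv_{i+1})\}$. The good walks then trace the rainbow copies of $C_{2k}$, and $|Z(W)|\leq2k$. Thus $s$ doubles. The average degree $2\E(G)/n$ is also twice the bound used in \eqref{eq:d}, so the case $r=2$ of Theorem~\ref{thm:main} holds for rainbow copies with the same constants. In particular, $64k^3n^{1+1/k}$ edges force a rainbow $C_{2k}$, compared with $10^5k^3n^{1+1/k}$ in \cite{KLLT}.

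The proof needs even length, both in \eqref{eq:h} and in cutting a closed walk into two equal halves. It therefore says nothing about the question on odd linear cycles raised in \cite{JY}.

Finally, in graphs a single $C_{2k}$ is already forced by $O(kn^{1+1/k})$ edges \cite{BS}. We do not know whether the full count holds at that density.

\begin{question}
Is there an absolute constant $A$ such that Theorem~\ref{thm:JY} holds with $C=Ak$ for all $k,r\geq2$?
\end{question}

\end{document}
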